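# Beyond blow-up for the pointwise NLS in dimension two: free continuation and a critical power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the dynamics after blow-up for the planar Schrödinger equation with a focusing point nonlinearity $|q|^{2\sigma}q$. If the coupling is saturated at a level $n$, all solutions are global. We prove that they converge as $n\to\infty$, strongly in $L^2$ and at all times. The limit does not depend on the saturation: it is the original solution up to the blow-up time and a free wave afterwards. For $\sigma\le1$ this holds for every datum of finite energy, and for $\sigma>1$ under a logarithmic amount of extra regularity. The threshold is sharp: a solution with finite energy on both sides of a blow-up time exists if and only if $\sigma>1$.

## 1. Introduction

Schrödinger equations with a nonlinearity concentrated at a point arose as effective models of charge accumulation in small regions [JPS]. In dimensions one and three their blow-up theory resembles that of the standard NLS, and in particular there is a critical power [AT, ADFT, HL]. See [Te] for a survey.

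The plane is different. Carlone, Correggi and Tentarelli constructed the local dynamics [CCT]. Adami, Carlone, Correggi and Tentarelli then showed that blow-up occurs for every power covered by that construction [ACCT]. Since no choice of power avoids the singularity, one needs to know what the model predicts after it.

A physical coupling cannot grow without bound, so the natural procedure is to saturate it, solve globally, and remove the saturation. For semilinear heat equations this procedure goes back to Baras and Cohen [BC]. They called a blow-up *complete* when the approximations diverge at all later times. Galaktionov and Vázquez [GV] studied the opposite case of *peaking* solutions, which become regular again. This theory rests on the comparison principle.

Much less is known for dispersive equations. Merle [M1] studied the saturated limit of the radial mass-critical NLS under a hypothesis excluding loss of mass at infinity. He also showed that the continuation of the minimal mass blow-up solution has an undetermined phase [M2]. Fibich and Klein [FK] found that different regularizations give different continuations. Tao [Ta] constructed global radial weak solutions in dimensions $d\ge4$. The closest result to ours is due to Lan [La], who identified the saturated limit of the critical gKdV equation for blow-up solutions near the soliton. We know of no earlier identification of such a limit for large data without restrictions on their size or shape.

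Here we obtain one for the model of [ACCT]. The saturated solutions converge, with no loss of mass or phase, and *the interaction switches off forever at the blow-up time*. The mechanism is that the collapse creates a bound state with vanishing mass and diverging charge. This state keeps the coupling at its maximal value, where the centre is invisible to the rest of the wave.

We also show that a critical power, absent from the question of whether solutions blow up, is present in the question of whether they can continue. Finite-energy solutions can pass through a blow-up time exactly when the nonlinearity is more than cubic.

The main tool is a substitute for the comparison principle. On the time scale of the collapse the phase of the charge is almost frozen, and a level-set estimate shows that its modulus cannot fall back from a record value. We use the Lyapunov functional of Levin [Le] for Volterra equations, combined with De Giorgi truncations in the spirit of [Z, CCV].

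### 1.1. Organization of the paper

- (i) Section 2 defines the model and states Theorem 2.1 (free continuation) and Theorem 2.2 (critical power).
- (ii) Section 3 introduces the charge equation and states the two technical results, Propositions 3.1 and 3.2.
- (iii) Section 4 proves Theorem 2.2.
- (iv) Section 5 proves Propositions 3.1 and 3.2.

## 2. Setting and main results

### 2.1. From linear to saturated point interactions

Let $G_\lambda$ be the Green's function of $-\Delta+\lambda$ on $\mathbb R^2$. The energy space is
$$V=\{\psi=\phi_\lambda+qG_\lambda:\ \phi_\lambda\in H^1(\mathbb R^2),\ q\in\mathbb C\}.$$
Neither $V$ nor the *charge* $q$ depends on $\lambda>0$. We write $\langle\cdot,\cdot\rangle$ for $4\pi$ times the usual product of $L^2(\mathbb R^2)$, and $\|\cdot\|$ for its norm. For $a\in\mathbb R$ the form
$$\mathcal F_a(\psi)=\|\nabla\phi_\lambda\|^2+\lambda(\|\phi_\lambda\|^2-\|\psi\|^2)+(\log\lambda-a)|q|^2$$
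is independent of $\lambda$, closed and bounded below. It defines the point interaction $\mathcal H_a$ [AGHH]. Let $\mathbf e\in V^*$ be the functional $\langle\mathbf e,\psi\rangle=q$.

Fix $\sigma>0$ and a nondecreasing $S\in C^2[0,\infty)$ with $S(0)=0$, $S'(0)=1$ and, as $x\to\infty$,
$$1-S(x^{2\sigma})=O(x^{-2}),\qquad 1-S(x^{2\sigma})=o\big(x^{-1-\frac1{2\sigma}}\big).\tag{2.1}$$
Smooth truncations, $\tanh y$ and $1-e^{-y}$ are admissible for every $\sigma$. The usual saturable law $y/(1+y)$ is admissible for $\sigma\ge1$. For $1\le n<\infty$ set $a_n(r)=nS(r^{2\sigma}/n)$, and set $a_\infty(r)=r^{2\sigma}$. Define
$$F_n(q)=a_n(|q|)q,\qquad U_n(r)=2\int_0^ra_n(x)x\,dx,\qquad A_n=n^{\frac1{2\sigma}}.$$
We study solutions $\psi\in C(I;V)$, on an interval $I$, of
$$i\partial_t\psi_t=\mathcal H_0\psi_t-F_n(q(t))\,\mathbf e\quad\text{in }V^*.\tag{2.2}$$
For $n=\infty$ this is the weak problem of [CCT, ACCT]. A dilation removes the constant $2\gamma-2\log2$ from their coupling, and multiplying $\psi$ by a constant makes their parameter $\beta$ equal to $1/4\pi$.

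### 2.2. Setting of the problem and previous results

Testing (2.2) against $H^2(\mathbb R^2)$ gives
$$\psi_t=e^{it\Delta}\psi_0+i\int_0^te^{i(t-\tau)\Delta}\delta_0\,q(\tau)\,d\tau.\tag{2.3}$$
By Plancherel's theorem, the $L^2$ norm of the integral is at most $C\|q\|_{L^2(0,t)}$.

Local well-posedness is proved in [CCT] for $n=\infty$, $\sigma\ge1/2$ and data in a subspace of $V$. We need the following version, which is proved in Section 3.1.

**Proposition 2.1** (Well-posedness). *For $n\in[1,\infty]$ and $\psi_0\in V$ there is a unique maximal solution of (2.2) on $[0,T_*)$. It conserves the mass and the energy $E=\mathcal F_0(\psi)-U_n(|q|)$. If $T_*<\infty$, then $n=\infty$ and $q$ is unbounded. On compact subintervals of $[0,T_*)$ the solution depends continuously, in $V$, on $(n,\psi_0)$.*

By [ACCT, Theorem 2.1], for $n=\infty$ and $\sigma\ge1/2$ one has $T_*<\infty$ whenever $\phi_1$ is a Schwartz function and the energy is below that of every standing wave.

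### 2.3. Main results

Put $\kappa=\max\{0,1-1/\sigma\}$ and
$$V_\sigma=\Big\{\psi\in V:\ \int_{\mathbb R^2}(1+|k|^2)\log^\kappa(e+|k|)\,|\widehat{\phi_1}(k)|^2\,dk<\infty\Big\},$$
with its natural norm. Thus $V_\sigma=V$ for $\sigma\le1$, and $V_\sigma$ always contains the data of [ACCT, Theorem 2.1].

**Theorem 2.1** (Free continuation). *Let $\sigma>0$ and $\psi_0\in V_\sigma$. Suppose that the solution $\psi$ of (2.2) with $n=\infty$ blows up at $T_*<\infty$. For $n\in\mathbb N$ let $\psi^n$ solve (2.2), with data $\psi_0^n\to\psi_0$ in $V_\sigma$. Then $\psi_{T_*}:=\lim_{t\uparrow T_*}\psi_t$ exists in $L^2$, and for every $T>0$*
$$\psi^n\to\psi^\sharp\ \text{ in }C([0,T];L^2(\mathbb R^2)),\qquad \psi^\sharp_t:=\begin{cases}\psi_t,&t<T_*,\\ e^{i(t-T_*)\Delta}\psi_{T_*},&t\ge T_*.\end{cases}$$
*Moreover, there are $c>0$ and $t_n\to T_*$ such that, for large $n$, the charges satisfy*
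$$|q_n(t)|\ge c\,n^{1+\frac1{2\sigma}}\qquad\text{for all }t\ge t_n.\tag{2.4}$$

The difficulty lies in (2.4). Given the results of Section 3.3, the rest follows quickly.

*Proof of Theorem 2.1.* By Corollary 3.1, $q\in L^2(0,T_*)$. Hence (2.3) shows that $\psi_{T_*}$ exists and has the same mass as $\psi_0$. The bound (2.4) is Proposition 3.2.

Let $R_n(q)=nq-F_n(q)$. With $x=|q_n(t)|/A_n$, (2.4) and (2.1) give
$$n^{-1}|R_n(q_n(t))|=A_nx\,(1-S(x^{2\sigma}))\to0\qquad\text{uniformly for }t\ge t_n.$$
Testing (2.2) against $G_1$ gives $F_n(q_n)=-(i\partial_t+1)\langle G_1,\psi^n\rangle$, which is bounded as a distribution by conservation of mass. Therefore
$$q_n=n^{-1}\big(F_n(q_n)+R_n(q_n)\big)\to0\qquad\text{in }\mathcal D'(T_*,\infty).$$

For $\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ the functions $\langle\chi,\psi^n_t\rangle$ are uniformly Lipschitz in $t$. Such $\chi$ are dense in $L^2$. So every subsequence of $\psi^n$ has a further subsequence converging weakly in $L^2$, locally uniformly in time, to a weakly continuous limit. The limit equals $\psi$ before $T_*$ by Proposition 2.1, and it solves the free equation after $T_*$. Hence it is $\psi^\sharp$. Since $\psi^\sharp$ is strongly continuous and $\|\psi^n_t\|\to\|\psi_0\|=\|\psi_t^\sharp\|$, the convergence is strong and locally uniform. ∎

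Next we ask whether the unsaturated equation itself can carry a solution through the singularity.

**Definition 2.1** (Passing solutions). A *passing solution* is a function $\psi\in C([T_0,T_1];L^2)$ that solves (2.2) with $n=\infty$ on $[T_0,T)$ and on $(T,T_1]$, and whose charge is unbounded as $t\uparrow T$.

**Theorem 2.2** (Critical power). *Passing solutions exist if and only if $\sigma>1$. More precisely:*

*(i) For every $\sigma>0$, no passing solution has both $\psi_{T_0}$ and $\psi_{T_1}$ in $V_\sigma$.*

*(ii) For $\sigma>1$ there is a passing solution with the same mass and energy on both sides of $T$. It is the limit, in $V$ at every $t\ne T$, of solutions defined on all of $[T_0,T_1]$. Consequently Theorem 2.1 is false for every $\sigma>1$ if $V_\sigma$ is replaced by $V$.*

**Remark 2.1** (Scope). Theorem 2.1 concerns saturations satisfying (2.1). We make no claim about other regularizations, such as damping. Theorem 2.2(i) concerns isolated singular times and does not classify more irregular weak continuations.

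## 3. The charge equation

### 3.1. Spectral representation and well-posedness

The definition of $\mathcal F_a$ gives $(\mathcal H_a+\lambda)G_\lambda=(\log\lambda-a)\mathbf e$. Hence $\langle\mathbf e,(\mathcal H_a+\lambda)^{-1}\mathbf e\rangle=(\log\lambda-a)^{-1}$. By Stieltjes inversion, the spectral measure of $\mathbf e$ is
$$d\mu_a=e^a\delta_{-e^a}+\frac{\mathbf 1_{x>0}\,dx}{(\log x-a)^2+\pi^2}.\tag{3.1}$$
The $G_\lambda$ span a dense subspace of the radial functions, which are thereby identified with $L^2(\mu_a)$. In this representation $\mathcal H_a$ is multiplication by $x$ and $\mathbf e=1$. The nonradial part of a solution evolves freely and does not affect $q$.

For $\operatorname{Im}\zeta\le0\le\operatorname{Re}\zeta$ and $\zeta\ne0$, write $m(\zeta)=\int e^{-ix\zeta}d\mu_0=e^{i\zeta}+m_c(\zeta)$, taking boundary values on the real axis. Rotate the half-line $x>0$ until $ix\zeta>0$. On the rotated line $|\log^2x+\pi^2|\ge\log^2|x|+\pi^2/4$, and therefore
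$$|m_c^{(j)}(\zeta)|\le\frac{C}{|\zeta|^{j+1}(1+\log^2|\zeta|)},\qquad j=0,1.\tag{3.2}$$
In particular $m\in L^1_{\rm loc}[0,\infty)$, and $m(\cdot-i\epsilon)\to m$ in that space as $\epsilon\downarrow0$.

*Proof of Proposition 2.1.* Let $\mathbf e_\epsilon=e^{-\epsilon\mathcal H_0}\mathbf e$, and let $\psi$ be a solution that is weakly continuous in $V$. Apply $\mathbf e_\epsilon$ to its Duhamel formula relative to $\mathcal H_0$ and let $\epsilon\to0$. This gives
$$q(t)=\langle\mathbf e,e^{-it\mathcal H_0}\psi_0\rangle+i\int_0^tm(t-\tau)F_n(q(\tau))\,d\tau.\tag{3.3}$$
The first term is continuous, and $F_n$ is locally Lipschitz uniformly in $n$. By contraction and Gronwall's lemma, (3.3) has a unique maximal continuous solution. It depends continuously on $n$, on the forcing term and on the kernel, and it extends as long as it is bounded. It is global for $n<\infty$, since $|F_n(q)|\le n|q|$. Together with (2.3), this proves uniqueness.

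For existence, replace $\mathbf e$ by $\mathbf e_\epsilon$ in (2.2) and in the definition of $q$. The nonlinearity is then locally Lipschitz in $V$, and the mass and the modified energy are conserved. The modified charges solve (3.3) with kernel $m(\cdot-2i\epsilon)$ and a uniformly convergent forcing term. They therefore converge locally uniformly to $q$, and the modified solutions are bounded in $V$.

Their weak limit is a weakly continuous solution. It belongs to $L^\infty_{\rm loc}V\cap W_{\rm loc}^{1,\infty}V^*$, so it conserves mass. Lower semicontinuity gives $E(\psi_t)\le E(\psi_0)$, and the symmetry $\psi_t\mapsto\overline{\psi_{-t}}$ with uniqueness gives equality. The conservation laws and the continuity of $q$ upgrade weak continuity, both in $t$ and in $(n,\psi_0)$, to strong continuity. ∎

### 3.2. The memory term and the rescaled equation

Extend $q$ by zero to negative times. Let $D=-i\partial_t$ and $P=\mathbf 1_{D<0}$. The Laplace transform of $im$ is $1/\log(-ip)$. Hence (3.3) is equivalent to the charge equation of [CCT], in the form
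$$\mathcal Lq-F_n(q)=f,\qquad f(t):=4\pi(e^{it\Delta}\psi_0)(0),\qquad \mathcal L:=\log\partial_t-\tfrac{i\pi}2=\log|D|-i\pi P.\tag{3.4}$$
The operator $\mathcal L$ is causal, with kernel $-1/(t-\tau)$ for $\tau<t$.

Write $\delta_yg=g-g(\cdot-y)$. We say that $g\in H^{1/2}(\mathbb R)$ has *small tails* if
$$\int_{|\nu|>e^s}|\nu||\hat g(\nu)|^2d\nu=o(s^{-\kappa}),\quad\text{or equivalently}\quad\int_0^{e^{-s}}\|\delta_yg\|_{L^2}^2\frac{dy}{y^2}=o(s^{-\kappa}).$$
The contribution of $\phi_1$ to $f$ is a constant times $\int_0^\infty e^{-ixt}\hat\phi_{1}^{\rm rad}(\sqrt x)\,dx$. The contribution of $G_1$ is smooth for $t\neq0$. So for $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ the function $\chi f$ has small tails, uniformly for $\psi_0$ in compact subsets of $V_\sigma$.

For $s\ge1$ and $\lambda=e^s$ define the *memory term*
$$\mathcal M_sq(t)=\int_0^\infty\frac{1-e^{-\lambda y}}y\,q(t-y)\,dy.$$

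**Lemma 3.1** (Energy and memory). *If $A\ge1$ and $|q|\le A$ on $[0,t]$, then*
$$|\mathcal M_sq(t)-sq(t)|\le\sqrt{sU_n(A)}+C\big(s+A+\sqrt{U_n(A)}\big),$$
*where $C$ depends only on $\|\psi_0\|_V$.*

*Proof.* We compute $X=4\pi(e^{\Delta/\lambda}\psi_t)(0)$ in two ways. By (2.3),
$$X=O(s)+\int_0^t\frac{q(t-y)}{y-i/\lambda}\,dy=\mathcal M_sq(t)+O(s+A).$$
On the other hand, write $\psi_t=\phi+q(t)G_1$. The second summand contributes $q(t)(s+O(1))$ to $X$. By Cauchy–Schwarz, the first contributes at most $[(s+C)(\|\nabla\phi\|^2+\|\phi\|^2)]^{1/2}$ in modulus. The conservation laws give $\|\nabla\phi\|^2+\|\phi\|^2\le U_n(A)+C$. ∎

Let $L=\log(1+\partial_t)$, so that
$$Lz(t)=\int_0^\infty J(\tau)\,\delta_\tau z(t)\,d\tau,\qquad J(\tau)=e^{-\tau}/\tau.$$
Suppose that $w$ vanishes for very negative times and that $\mathcal Lw-aw=\tilde f$, with $a=a(t)$ real and $\tilde f\in H^{1/2}(\mathbb R)$. Split $\tilde f=\tilde f_{\le\lambda}+\tilde f_{>\lambda}$ at frequency $\lambda=e^s$. Note that $|\tilde f_{\le\lambda}|\le C\sqrt s$ and $|\tilde f_{\le\lambda}'|\le C\lambda$.

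Given an amplitude $A\geq1$, the *window* $(\bar t,s)$ is the rescaling
$$(z,H,\varphi)(t)=A^{-1}\big(w,\ \mathcal M_sw+\tilde f_{\le\lambda},\ \tilde f_{>\lambda}\big)(\bar t+t/\lambda).$$
Since $\log p=s+\log(1+p/\lambda)-\log(1+\lambda/p)$, we obtain
$$Lz+\big(s-a-\tfrac{i\pi}2\big)z=H+\varphi.\tag{3.5}$$
With $h(y)=(1-e^{-y})/y$ on $y>0$, which decreases from $1$ to $0$, we also have
$$H'=z+h'*z+O(A^{-1}),\qquad\|\varphi\|^2_{H^{1/2}}\le CA^{-2}\int_{|\nu|>\lambda}|\nu||\hat{\tilde f}|^2d\nu.\tag{3.6}$$

### 3.3. The charge at large amplitudes

Fix a compact set $\mathcal K\subset V_\sigma$ of data and numbers $T_1,M\ge1$. Constants may depend on these, but not on $n$.

**Proposition 3.1** (No return). *For every sufficiently small $\varepsilon>0$ there is $A_*$ with the following property. Let $n\in[1,\infty]$, $A_*<A<MA_n$ and $N=a_n(A)$. Suppose that $0\le t_*\le t_+\le T_1$ and*
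$$|q|<A\ \text{on }[0,t_+],\qquad|q(t_*)|>(1-\varepsilon)A,\qquad t_+-t_*<e^{-(1+\varepsilon)N}.$$
*Then $|q(t_+)|\ge(1-5\varepsilon)A$ and $t_+-t_*\le\frac12e^{-(1+\varepsilon)N}$.*

Let $\tau_n(A)$ be the first time at which $|q|=A$.

**Corollary 3.1** (Runaway). *If $A$ is large, $A\le A'<MA_n$ and $\tau_n(A)\le T_1-1$, then*
$$\tau_n(A')\le\tau_n(A)+Ce^{-cA^{2\sigma}},$$
*with $c=1$ when $n=\infty$. In particular, a blow-up solution with datum in $V_\sigma$ satisfies*
$$|q(t)|^{2\sigma}\le\log\frac C{T_*-t}.\tag{3.7}$$

*Proof.* The second conclusion of Proposition 3.1 gives $\tau_n(A)\le\tau_n((1-\varepsilon/2)A)+e^{-a_n(A)}$. Sum this along a geometric sequence of levels, using $a_n(A)\ge cA^{2\sigma}$ for $A<MA_n$. For (3.7), take $n=\infty$ and let $A'\to\infty$. ∎

**Proposition 3.2** (Trapping). *Under the assumptions of Theorem 2.1, the bound (2.4) holds.*

**Remark 3.1** (Why the cubic power). This remark is heuristic. By (2.3), the kinetic energy emitted by the centre is the squared $\dot H^{1/2}$ norm of $Pq$. A peak of the form $q(t)\sim(\log1/|t|)^{1/(2\sigma)}$ belongs to $H^{1/2}$ exactly when $\sigma>1$.

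## 4. Passing solutions

### 4.1. Proof of Theorem 2.2(i)

Suppose that such a solution exists, and take $T=0$.

*Step (i): the equation across the singularity.* By (3.7) and time reversal, $|q(t)|^{2\sigma}\le\log(C/|t|)$ on both sides of $0$. Thus $q\in L^2$, and (2.3) holds across $0$. Extend $q$ by zero outside $[T_0,T_1]$.

Let $f_0,f_1$ be $4\pi$ times the values at the origin of the free waves through $\psi_{T_0}$ and $\psi_{T_1}$. By (2.3), $f_1-f_0=2\pi iPq$. Also by (2.3), the equation $\mathcal Lq-|q|^{2\sigma}q=f_0$ holds on $(T_0,T_1)\setminus\{0\}$. It holds at $0$ as well, because no nonzero element of $H^{-1/4}$ is supported at a point.

Put $w=\chi q$, where $\chi\in C_c^\infty(T_0,T_1)$ equals $1$ near $0$. The commutators $[\mathcal L,\chi]q$ and $[P,\chi]q$ belong to $H^1(\mathbb R)$. Hence $\mathcal Lw-|q|^{2\sigma}w\in H^{1/2}(\mathbb R)$, and $Pw$ has small tails.

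Consider the windows $(0,s)$ with $A=s^{1/(2\sigma)}$, as $s\to\infty$. The functions $z=z_s$ and $H'$ are bounded in $L^2(I)$, uniformly over unit intervals $I$.

Apply Lemma 3.1 at the first time when $|q|=A$. Since $U_\infty(A)=sA^2/(\sigma+1)$, we find $|\mathcal M_sq|\ge csA$ at that time. By (3.7), that time is at distance $O(e^{-s})$ from $0$. The bound on $H'$ therefore yields
$$|H(0)|\ge cs.\tag{4.1}$$

*Step (ii): the local mass balance.* Multiply (3.5) by $\bar z$, take imaginary parts, and integrate against a Schwartz function $\xi$. The real potential drops out. Write
$$L-\tfrac{i\pi}2=\tfrac12\log(1+D^2)+im_1(D)-i\pi\theta(D),$$
where $\theta$ is a smooth cutoff equal to $1$ for $\nu\le-2$ and to $0$ for $\nu\ge-1$. Then $m_1$ is a real symbol of order $-1$. Both $\theta(D)z$ and $\varphi$ tend to zero in $L^2$. Consequently
$$\int\xi\operatorname{Im}(\bar zH(0))=\mathcal Q_\xi(z)-\int\xi\operatorname{Im}\big(\bar z(H-H(0))\big)+o(1).\tag{4.2}$$
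Here $\mathcal Q_\xi$ is the quadratic form coming from $m_1(D)$ and from the commutator of $\xi$ with $\log(1+D^2)$. Its kernel is square integrable against every polynomial weight. So $\mathcal Q_\xi$ is weakly continuous along our sequences. On constant functions it is a multiple of $\int\xi$. In particular, the right side of (4.2) is bounded.

Now take $\hat\xi\in C_c^\infty(-\infty,0)$. By (4.1),
$$\Big|\int\xi z\Big|\le\Big|\int\bar\xi z\Big|+\frac Cs\Big|\int\xi\operatorname{Im}(\bar zH(0))\Big|.\tag{4.3}$$
The integral $\int\bar\xi z$ depends only on $Pw$ and is $O(1/A)$. So both $\int\xi z$ and $\int\bar\xi z$ tend to zero. Every weak limit of $z_s$ thus has Fourier support in $\{0\}$. Being uniformly locally square integrable, it is constant.

By (3.6) it follows that $H-H(0)\to0$ locally uniformly, while $|H(t)-H(0)|\le C(1+|t|)$. Since $\int\xi=0$, the right side of (4.2) tends to zero. The last term in (4.3) is therefore $o(1/s)$.

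*Step (iii): conclusion.* Let $Q(s)=(\vartheta(e^{-s}D)w)(0)$, where $\vartheta\in C_c^\infty$ is real, even and equal to $1$ near $0$. Then $Q'(s)=A\int(\xi+\bar\xi)z$ for a fixed $\xi$ as above. Hence
$$|Q'(s)|\le2r(s)+o(A/s),\qquad r(s)^2\le C\int_{|\nu|\asymp e^s}|\nu||\widehat{Pw}|^2d\nu.$$
Since $Pw$ has small tails, $\int_s^{2s}r=o(s^{(1-\kappa)/2})=o(A)$. Summing dyadically gives $Q(s)=o(A)$, so all weak limits of $z_s$ vanish. Thus
$$\partial_s\mathcal M_sw(0)=A\int_0^\infty e^{-y}z_s(-y)\,dy=o(A).$$
Integrating in $s$ gives $H(0)=o(s)$, which contradicts (4.1). ∎

### 4.2. Proof of Theorem 2.2(ii)

We prescribe the real part of the charge. We then choose its imaginary part so that the left side of (3.4) is the trace of a free wave. Let $p=2\sigma+1>3$.

*Step (i): logarithmic variables.* For $t\ne0$,
$$\log|D|\,w(t)=\Big(\log\frac1{|t|}-\gamma\Big)w(t)+\frac12\int\frac{w(t)\mathbf 1_{|t-\tau|<|t|}-w(\tau)}{|t-\tau|}\,d\tau.$$
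Represent an even or odd function $w$ by its values $W(s)$ for $t>0$, where $s=c_*-\log t$. Substitute $\tau=\pm te^y$. For a suitable constant $c_*$ we obtain
$$\log|D|\,w=sW-\int_{-\infty}^sW+\mathcal T_+W\quad(w\text{ even}),\qquad\log|D|\,w=sW+\mathcal T_-W\quad(w\text{ odd}).$$
Here $\mathcal T_+W=\int k_+(y)\,\delta_yW\,dy$ and $\mathcal T_-W=c_-W+\int k_-(y)\,\delta_yW\,dy$, with $c_-\in\mathbb R$ and
$$k_+=\frac{e^y}{2|e^y-1|}+\frac{e^y}{2(e^y+1)}-\mathbf 1_{y>0},\qquad k_-=\frac{e^y}{2|e^y-1|}-\frac{e^y}{2(e^y+1)}>0.$$
Both kernels are $O(e^{-|y|/2}/|y|)$. This has three consequences:

- $\|\mathcal T_+W\|_{H^1}\le C\|W'\|_{H^{1/4}}$;
- $\mathcal T_-+C$ is accretive on $L^2$;
- the commutator $[\mathcal T_-,\theta]$ is bounded on $L^2$ by $C\|\theta'\|_\infty$, and on $H^1$ by $C\|\theta'\|_{W^{1,\infty}}$.

For a real even $X$ write $2PX=X+i\mathcal JX$, with $\mathcal JX$ real and odd. Up to sign, $\mathcal J$ is the Hilbert transform. In the variable $s$ it is convolution with $\pm\,\mathrm{p.v.}(\pi\sinh y)^{-1}$, so it is bounded on $H^1(ds)$.

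If $W$ is supported in $s\ge0$, then $\|w\|_{H^{1/2}}\le C\|W'\|_{L^2}$ in the even case, and $\|w\|_{H^{1/2}}\le C\|W\|_{H^1}$ in the odd case. Indeed, $w$ is the trace on an axis of $W(c_*-\log|x|)$, respectively of this function times $x_1/|x|$.

*Step (ii): construction of the charge.* Choose a smooth real $Q$ that vanishes for $s\le0$ and equals $(s/p)^{1/(2\sigma)}$ for $s\ge1$. Require also that it have the same integral over $[0,1]$ as this power. For $1\le j\le\infty$ put $Q_j(s)=Q(\min\{s,j\})$. Then
$$sQ_j-\int_{-\infty}^sQ_j=Q_j^p\qquad(s\ge1).$$
Since $\sigma>1$, we have $Q'\in H^1$ and $Q_j'\to Q'$ in $H^{1/4}$. Hence $\mathcal T_+Q_j\to\mathcal T_+Q$ in $H^1$.

Let $s_0$ be large and $j\ge s_0$. Choose a smooth $\zeta$ equal to $0$ for $s\le s_0$ and to $1$ for $s\ge s_0+2$, with $0\le\zeta'\le1$. Choose a smooth $\ell\ge s_0-1$ with $0\le\ell'\le1$ and $\ell=s$ for $s\ge s_0$.

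Pair $(\ell+\mathcal T_-)W$ with $\ell W$ and commute $\mathcal T_-$ with $\ell^{1/2}$. Do the same for the differentiated expression. This gives
$$\|\ell(\ell+\mathcal T_-)^{-1}\|_{H^1\to H^1}\le1+C/s_0.$$
The inverse exists by the same estimate for bounded truncations of $\ell$, followed by a weak limit.

We seek $q_j=Q_j+i\operatorname{sgn}(t)\,\zeta W$ with $W$ real. Set
$$\mathcal N_j=\zeta\,(|q_j|^{2\sigma}-Q_j^{2\sigma}),\qquad X_j=\zeta\,\mathcal T_+Q_j-\mathcal N_jQ_j,$$
and consider
$$(\ell+\mathcal T_-)W=\zeta Q_j^{2\sigma}W+\mathcal N_jW-[\mathcal T_-,\zeta]W+\mathcal JX_j.\tag{4.4}$$
Use $Z=\ell W\in H^1$ as the unknown. Multiplication by $\zeta Q_j^{2\sigma}/\ell$ has norm at most $2/p+C/s_0$ on $H^1$, and $2/p<2/3$. The term $\mathcal J(\zeta\mathcal T_+Q_j)$ is bounded uniformly in $j$ and $s_0$.

All the other terms have Lipschitz constant $O(1/s_0)$ on bounded sets. For example, $\mathcal N_jQ_j$ is the product of $\zeta^3Q_j^{2\sigma-1}\ell^{-2}Z^2$ and a smooth function of $\zeta W/Q_j$.

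For large $s_0$, (4.4) is therefore a uniform contraction on a fixed ball. The maps converge pointwise as $j\to\infty$, so the fixed points converge in $H^1$. By Step (i),
$$q_j\to q_\infty,\qquad X_j\to X_\infty\qquad\text{in }H^{1/2}(\mathbb R,dt).$$
Moreover, $q_j\to q_\infty$ in $H^1_{\rm loc}(\mathbb R\setminus\{0\})$. The function $q_j$ is continuous at $t=0$ for finite $j$, whereas $|q_\infty(t)|\to\infty$ as $t\to0$.

On the neighbourhood $I_0$ of $t=0$ where $\zeta=1$, the construction gives
$$\mathcal Lq_j-F_\infty(q_j)=X_j+i\mathcal JX_j-i\pi Pq_j=P(2X_j-i\pi q_j)=:f_j.$$

*Step (iii): the solutions.* Since $f_j=Pf_j\in H^{1/2}$, we have $f_j=4\pi(e^{it\Delta}\phi_j)(0)$ for a unique radial $\phi_j\in H^1$. Also $\phi_j\to\phi_\infty$ in $H^1$. Define
$$\psi^{(j)}_t=e^{it\Delta}\phi_j+i\int_{-\infty}^te^{i(t-\tau)\Delta}\delta_0\,q_j(\tau)\,d\tau.$$
These functions converge in $C(\mathbb R;L^2)$.

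Fix $t\ne0$. The functions $(q_j(\tau)-q_j(t)e^{\tau-t})\mathbf 1_{\tau<t}$ converge in $H^{1/2}(\mathbb R)$, so their contributions to the integral converge in $H^1(\mathbb R^2)$. The subtracted exponential contributes $q_j(t)G_{-i}$, and $G_{-i}-G_1\in H^2$. Thus $\psi_t^{(j)}\to\psi_t^{(\infty)}$ in $V$.

Take $T_0<0<T_1$ in the interior of $I_0$. From any nonzero initial time in $I_0$, the function $q_j$ solves (3.4) with the corresponding datum $\psi^{(j)}$. By uniqueness, $\psi^{(j)}$ is a solution on $[T_0,T_1]$ for finite $j$, and $\psi^{(\infty)}$ is a passing solution. The conservation laws pass to the limit.

Finally, by Proposition 2.1 we can choose $j(n)\to\infty$ so slowly that the saturated solutions with data $\psi_{T_0}^{(j(n))}$ converge to $\psi^{(\infty)}$ in $C([T_0,T_1];L^2)$. This limit has nonzero charge for $t>0$, so it is not a free wave. ∎

## 5. Proofs of Propositions 3.1 and 3.2

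### 5.1. Estimates in a window

We work under the hypotheses of Proposition 3.1. They are open conditions, and the conclusions are closed. By Proposition 2.1 we may thus assume that the regular part of $\psi_0$ has compactly supported Fourier transform. The Fourier truncations of $\mathcal K$ still lie in a compact set, and our constants depend only on this set.

By (3.3), all charges are bounded by a common constant on some interval $[0,2t_{\rm in}]$. Put $w=\zeta q$, where $\zeta$ is smooth, vanishes for $t\le t_{\rm in}/2$ and equals $1$ for $t\ge t_{\rm in}$. Then
$$w=im*\big(\zeta F_n(q)+\zeta f+[\mathcal L,\zeta]q\big).$$
The commutator is $\int_0^t\frac{\zeta(t)-\zeta(\tau)}{t-\tau}q(\tau)\,d\tau$. It involves only $q|_{[0,t_{\rm in}]}$ and is uniformly Lipschitz.

On any interval $(-\infty,t']$ where $q$ is bounded, we have $|\delta_y(\zeta F_n(q))|\le C(|\delta_yw|+y)$. Gronwall's lemma gives, on that interval,
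$$\|\delta_yw\|_{L^r}\le C\big(\|\delta_y(\zeta f)\|_{L^r}+y\big),\qquad r=2,\infty.$$
With $r=\infty$ and $t'=t_+$, this shows that $w$ is Lipschitz. We never use its Lipschitz constant. With $r=2$ and $t'=2t_{\rm in}$, it shows that
$$\tilde f=\zeta f+[\mathcal L,\zeta]q+\zeta F_n(q)-F_n(\zeta q),$$
smoothly cut off after $T_1$, has uniformly small tails. We have $\mathcal Lw-F_n(w)=\tilde f$ on $(-\infty,t_+]$.

Set $g(x)=a_n(Ax)/N$ for $0\le x\le1$. Since $A<MA_n$, we have $N\asymp A^{2\sigma}$ and, uniformly,
$$0\le g\le g(1)=1,\quad|g'(x)|\le Cx^{2\sigma-1},\quad\|g\|_{C^2[1/4,1]}\le C,\quad U_n(A)\le(1-c_1)NA^2,\tag{5.1}$$
with $c_1>0$. The last bound follows from $g(x)\le\min\{1,Cx^{2\sigma}\}$.

Let $K=3/\varepsilon$. We use the windows $(\bar t,s)$ with $\bar t\le t_+$ and $(1+\varepsilon)N\le s\le KN$. From now on constants may depend on $\varepsilon$, and $o(\cdot)$ refers to $A\to\infty$. In each window (3.5) holds on $t\le0$ with $a=Ng(|z|)$. By (3.6) and $1/\sigma+\kappa\ge1$,
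$$|z|\le1,\qquad|H|\le CN,\qquad|H'|\le3,\qquad\|\varphi\|^2_{H^{1/2}(\mathbb R)}=o(1/N).\tag{5.2}$$
In each window we multiply the equation by a constant phase so that $H(0)\ge0$, and write $z=u+iv$. A window is *active* if $\max_{[-1,0]}|z|\ge1/2$.

Write $\langle t\rangle=1+|t|$. Integrals without limits in this and the next subsection are over $t\le0$. Define
$$\mathcal V[y](t)=\int_0^\infty J(\tau)|\delta_\tau y(t)|^2d\tau,\qquad\mathcal D[y](t)=\int_0^\infty|J'(\tau)||\delta_\tau y(t)|^2d\tau,$$
$$[y]^2=\int e^{t/2}\big(|y|^2+\mathcal D[y]\big),\qquad[y]_0^2=[y]^2+\mathcal V[y](0),\qquad Y_m=\int e^{t/2}\langle t\rangle^m\mathcal D[z].$$
Since $J\le|J'|$, we have $\mathcal V\le\mathcal D$. Also $[y]$ controls the norm of $e^{t/4}y$ in $H^{1/2}(-\infty,0)$.

If $y(0)=0$, then $\mathcal V[y](0)$ controls the Hardy term needed to extend $y$ by zero. For bounded Lipschitz $y$ with $y(0)=0$ we therefore have
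$$\|e^{t/4}y\mathbf 1_{t<0}\|_{H^{1/2}(\mathbb R)}\le C[y]_0,\qquad\Big|\int e^{t/2}y_1\,y'\Big|\le C[y_1][y]_0.\tag{5.3}$$
The second bound follows by extending $e^{t/4}y_1$ evenly and using the duality of $H^{1/2}$ and $H^{-1/2}$.

**Lemma 5.1.** *In every window,*
$$\big|z-|z|\big|\le C\langle t\rangle/N,\qquad Y_m\le C_mN.\tag{5.4}$$
*In an active window,*
$$Y_0\le C+CN\int e^{t/2}|z-z(0)|.\tag{5.5}$$
*If moreover $r\ge\max\{1/2,u(0)\}$ and $b=(u-r)_+$, then*
$$[b]_0^2\le CN\int e^{t/2}b+CN^{-2}Y_4+o(1/N).\tag{5.6}$$

*Proof.* *Step (i): the phase is almost constant.* For $\beta>0$ the kernel of $(L+\beta)^{-1}$ is
$$k_\beta(\tau)=e^{-\tau}\int_0^\infty e^{-\beta x}\frac{\tau^{x-1}}{\Gamma(x)}\,dx\ge0,$$
and its integral is $1/\beta$. Put $k=k_{s-N}$. Its Laplace and Fourier transforms give
$$\int_0^\infty e^{\tau/2}k\,d\tau\le C/N,\qquad\|k\|^2_{H^{-1/2}}\le C/N.$$
In particular $k*|\varphi|\le C/N$.

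Suppose that $y$ is bounded and $Ly+(s-\tilde a)y=y_1$, with $0\le\tilde a\le N$. Then $y=k_s*(\tilde ay+y_1)$. Iterating this identity gives
$$|y|\le k*|y_1|,\qquad\text{and}\qquad y_-\le k*(y_1)_-\ \text{ in the real case}.\tag{5.7}$$
The two components of (3.5) are
$$Lu+(s-a)u=-\tfrac\pi2v+\operatorname{Re}(H+\varphi),\qquad Lv+(s-a)v=\tfrac\pi2u+\operatorname{Im}(H+\varphi).$$
Since $|H-H(0)|\le3|t|$, (5.7) yields $|v|+u_-\le C\langle t\rangle/N$. This proves the first bound in (5.4). The same identities give
$$\frac{H(0)}s-\frac{C\langle t\rangle}N\le u\le\frac{H(0)+C\langle t\rangle}{s-N}.$$
In an active window the upper bound forces $H(0)\ge cN$. The lower bound then gives $|z|\ge c$ for $\langle t\rangle\le c'N$.

Put $\alpha=1$ in active windows, and $\alpha=\min\{1,2\sigma\}$ otherwise. In both cases $|v||z|^{\alpha-1}\le C\langle t\rangle N^{-\alpha}$ in the active case and $|v||z|^{\alpha-1}\le|v|^\alpha\le C\langle t\rangle N^{-\alpha}$ in the other. By (5.1) we conclude that
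$$|v\,\delta_\tau a|\le CN^{1-\alpha}\langle t\rangle|\delta_\tau z|.$$
The difference $\delta_\tau v$ satisfies
$$L\delta_\tau v+(s-a(\cdot-\tau))\delta_\tau v=v\,\delta_\tau a+\tfrac\pi2\delta_\tau u+\operatorname{Im}\delta_\tau(H+\varphi).$$
Apply (5.7) and Young's inequality with the weight $e^{t/4}\langle t\rangle$. Square, and integrate against $|J'(\tau)|\,d\tau$. The result is
$$\int e^{t/2}\langle t\rangle^2\big(v^2+\mathcal D[v]\big)\le CN^{-2\alpha}(1+Y_4).\tag{5.8}$$

*Step (ii): energy estimate.* Let $d=z-z(0)$. We have Levin's identity
$$2\operatorname{Re}(\bar z'Lz)=\partial_t\mathcal V[z]+\mathcal D[z].$$
Multiply (3.5) by $e^{t/2}\bar z'$, take real parts and integrate. Since $\mathcal V\le\mathcal D$, the term $Lz$ contributes at least $\frac14[d]_0^2-C$.

The term $\operatorname{Re}((s-a)z\bar z')$ is the time derivative of a $CN$-Lipschitz function of $z$. After integration by parts, this term and the term with $H$ are both bounded by $CN\int e^{t/2}|d|$.

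For the remaining terms use $\operatorname{Re}(iz\bar z')=(uv)'-2vu'$ and (5.3). They are bounded by $C+C([v]+[\varphi])[d]_0$. With (5.8) we obtain
$$Y_0\le C+CN\int e^{t/2}|d|+CN^{-2\alpha}Y_4.$$
Fix $s$, and let $Y^*$ be the supremum of $Y_0$ over all $\bar t\le t_+$. It is finite because $w$ is Lipschitz. Splitting into unit intervals gives $Y_m\le C_mY^*$. Hence $Y^*\le CN+o(1)Y^*$, which completes the proof of (5.4). Taking $\alpha=1$ now gives (5.5).

*Step (iii): level sets.* Define
$$\mathcal B(x,x')=\int_{x'}^x(\xi-x')\mathbf 1_{\xi>r}\,d\xi\ \ge\ \tfrac12\big((x-r)_+-(x'-r)_+\big)^2.$$
Differentiation gives, almost everywhere,
$$b'Lu=\partial_t\int_0^\infty J(\tau)\mathcal B(u(t),u(t-\tau))\,d\tau+\int_0^\infty|J'(\tau)|\mathcal B(u(t),u(t-\tau))\,d\tau.$$
Since $J\le|J'|$, it follows that $\int e^{t/2}b'Lu\ge\frac14\big([b]_0^2-\int e^{t/2}b^2\big)$.

On $\{u\ge1/2\}$ write $au=Ng(u)u+\Xi$, where
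$$\Xi=N\chi(u)\big(g(|z|)-g(u)\big)u.$$
Here $\chi$ is smooth, vanishes for $u\le1/4$ and equals $1$ for $u\ge1/2$. As a function on the unit disc, $\Xi$ satisfies
$$|\Xi|+|\partial_u\Xi|\le CNv^2,\qquad|\partial_v\Xi|\le CN|v|.$$
Using (5.4) and (5.8), we get $[\Xi]^2+[v]^2\le CN^{-2}(1+Y_4)$.

Multiply the equation for $u$ by $e^{t/2}b'$ and integrate, recalling that $b(0)=0$. The expression $(su-Ng(u)u)b'$ is the derivative of a function bounded by $CNb$. After integration by parts, it and the term with $H$ contribute at most $CN\int e^{t/2}b$. By (5.3), the other terms contribute at most $C([v]+[\Xi]+[\varphi])[b]_0$. This proves (5.6). ∎

### 5.2. Proof of Proposition 3.1

We shall use two standard estimates for $y\in H^{1/2}(\mathbb R)$. If $y_I$ is the mean over an interval $I$ and $1\le m<\infty$, then
$$\Big(\frac1{|I|}\int_I|y-y_I|^m\Big)^{1/m}\le C_m\|y\|_{H^{1/2}},\qquad|y_I|\le C\big(1+\log_+|I|^{-1}\big)^{1/2}\|y\|_{H^{1/2}}.\tag{5.9}$$
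Let $s_1=(1+\varepsilon)N$. Unless stated otherwise we work in the active window $(t_+,s_1)$, and we keep the name $t_*\in[-1,0]$ for the rescaled time.

*Step (i): large values are rare.* We claim that
$$\int e^{t/2}\mathbf 1_{\{|z|\ge1-6\varepsilon\}}\le Ce^{-\varepsilon N}.\tag{5.10}$$
Write (3.5) at the finer scale $s_2=(1+2\varepsilon)N$, keeping the present time unit. Denote its terms by $L_2,H_2,\varphi_2$, so that
$$L_2z-\varphi_2=\big(a+\tfrac{i\pi}2\big)z+(H_2-s_2z).$$
Consider a time at which $|z|\ge1-6\varepsilon$. There $|az|\ge(1-C_0\varepsilon)N$, with $C_0$ independent of $\varepsilon$. Lemma 3.1 and (5.1) give
$$|H_2-s_2z|\le\big(\sqrt{(1-c_1)(1+2\varepsilon)}+o(1)\big)N.$$
For small $\varepsilon$ we conclude that $|L_2z|+|\varphi_2|\ge cN$ at such times.

The kernel of $L_2$ is $\tau^{-1}\exp(-e^{\varepsilon N}\tau)$. By Cauchy–Schwarz, $|L_2z|^2\le Ce^{-\varepsilon N}\mathcal D[z]$. Also $\|\varphi_2\|_{L^2}^2\le Ce^{-\varepsilon N}$. Chebyshev's inequality and (5.4) prove (5.10).

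*Step (ii): a peak has a minimal width.* In the window $(t_*,KN)$ write
$$z=k_{KN}*\big(H+\varphi+(a+\tfrac{i\pi}2)z\big).$$
By (5.2), the oscillation of $z$ on $[-1,0]$ is at most $2/K+O(1/N)\le\varepsilon$. Returning to the window $(t_+,s_1)$, we get
$$|z|\ge1-2\varepsilon\quad\text{on }[t_*-\ell_0,t_*],\qquad\ell_0=e^{s_1-KN}.\tag{5.11}$$

*Step (iii): a window with small oscillation.* Assume for contradiction that $|z(0)|<1-5\varepsilon$. Let $b_1=(u-1+5\varepsilon)_+$, extended by zero to $t>0$. By (5.6), (5.4) and (5.10), $[b_1]_0^2\le C/N$. By (5.3), $b_1$ agrees on $[-2,1]$ with a function whose $H^{1/2}$ norm is at most $CN^{-1/2}$.

Consider the mean of $b_1$ over $[t_*-\ell,t_*]$. It is at least $2\varepsilon$ for $\ell=\ell_0$, by (5.11) and (5.4). It is at most $Ce^{-\varepsilon N}/\ell$ for $\ell\le1$, by (5.10). So it equals $\varepsilon$ for some $\ell\in[\ell_0,Ce^{-\varepsilon N}]$.

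Let $I=[t_*-N^{1/8}\ell,\,t_*+\ell]$. By (5.9), $|(b_1)_I-\varepsilon|\le CN^{-3/8}$. Taking $m=16$ in (5.9), we see that
$$\Omega=\{t\in I:|b_1-\varepsilon|>N^{-1/4}\}$$
has measure at most $\ell N^{-3}$. Points of $I\setminus\Omega$ are negative, since $b_1>0$ there. At these points (5.4) gives
$$z=1-4\varepsilon+O(N^{-1/4}).\tag{5.12}$$

Choose $t_2\in[t_*,t_*+\ell]\setminus\Omega$. Pass to the window that ends at $t_2$ and has time unit $\ell$. Its scale $s_1+\log(1/\ell)$ lies in $[s_1,KN]$, and it is active. In this window (5.12) holds, up to a constant phase, at $0$ and outside a set of $e^{t/2}dt$-measure $O(N^{-3})$. Hence (5.5) and (5.4) give
$$Y_0\le CN^{3/4},\qquad Y_4\le(Y_0Y_8)^{1/2}\le CN^{7/8}.$$

*Step (iv): conclusion.* In the new window let $b_2=(u-1+\frac72\varepsilon)_+$. By (5.12), $b_2(0)=0$ and $\int e^{t/2}b_2\le CN^{-3}$. Thus (5.6) gives $[b_2]_0^2=o(1/N)$.

By (5.3) and (5.9), the mean of $b_2$ tends to zero, uniformly over subintervals of $[-2,0]$ of length at least $e^{-KN}$. But (5.11) and (5.4) give $b_2\ge\varepsilon$ on such an interval. This contradiction proves the first conclusion.

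Apply the first conclusion at each time between $t_*$ and $t_+$. In the window $(t_+,s_1)$ it gives $|z|\ge1-5\varepsilon$ on $[t_*,0]$. Then (5.10) forces $|t_*|\le1/2$, which is the second conclusion. ∎

### 5.3. Proof of Proposition 3.2

We may assume that the data are radial. Fix a large $M$, to be chosen below. The times $\tau_n(MA_n)$ tend to $T_*$. Indeed, Proposition 2.1 gives the lower limit, and also gives $\limsup_n\tau_n(A)<T_*$ for each large fixed $A$. Corollary 3.1, used with $2M$ in place of $M$, then gives the upper limit.

Move the time origin to $\tau_n(MA_n)$ and use $e^{-n}$ as the time unit. We write $q$ for $q_n$. It suffices to prove $|q(t)|\ge cnA_n$ for $t\ge1$.

*Step (i): an exact identity.* Equation (2.2) reads $i\partial_t\psi=\mathcal H_n\psi+R\,\mathbf e$, where $R=R_n(q)$. By (2.1), $|R|\le CnA_n$.

Let $\tilde\psi_t$ represent $\psi_t$ in $L^2(\mu_n)$, and set $\Psi(t,x)=e^n\tilde\psi_t(e^nx)$. Then $i\partial_t\Psi=x\Psi+R$ and $q=\int\Psi\,d\mu_0$. Put
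$$B(t)=\Psi(t,-1),\qquad\Phi(t,x)=x\Psi(t,x)\ \ (x>0),\qquad d\mathfrak p=\frac{dx}{x(\log^2x+\pi^2)}.$$
Thus $B$ is the charge of the bound state component, and $\mathfrak p$ is a probability measure on $(0,\infty)$. With $\widetilde U(r)=nr^2-U_n(r)\ge0$, we have
$$q=B+\int\Phi\,d\mathfrak p,\qquad E=-|B|^2+\|\Phi\|^2_{\mathfrak p}+\widetilde U(|q|).\tag{5.13}$$
Expanding the square gives
$$\|\Phi+B\|_{\mathfrak p}^2=2\operatorname{Re}(\bar Bq)+E-\widetilde U(|q|).\tag{5.14}$$

Choose the phase so that $B(0)=B_0\ge0$, and put $\mathsf q=|q(0)|=MA_n$. Let $I(M)=\int_0^M(1-S(x^{2\sigma}))x\,dx$, so that $\widetilde U(\mathsf q)=2nA_n^2I(M)$. Since $E$ is bounded, (5.14) gives, for large $n$,
$$B_0\ge\frac{I(M)}{2M}\,nA_n,\qquad\|\Phi(0)+B_0\|_{\mathfrak p}^2\le2B_0\mathsf q.\tag{5.15}$$
It follows that
$$|R|\le\eta B_0\ \text{ whenever }|q|\ge\mathsf q/2,\qquad\eta:=\frac4{I(M)}\sup_{x\ge M/2}x^2(1-S(x^{2\sigma})).\tag{5.16}$$
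We have $\eta\to0$ as $M\to\infty$. If $I(\infty)=\infty$, this follows from (2.1). Otherwise the monotonicity of $S$ implies that the supremum tends to zero.

*Step (ii): the linear evolution.* Let $\Theta(t)=\int e^{-ixt}d\mathfrak p$ and $\rho(t)=(1+\log_+(1/t))^{-1}$. For $t>0$,
$$\int|1-e^{-ixt}|\,d\mathfrak p+\int_0^t|m_c|\le C\rho(t),\qquad1-|\Theta(t)|\ge c_0\rho(t).\tag{5.17}$$
The upper bounds follow from the definition of $\mathfrak p$ and from (3.2).

For the lower bound at small $t$, note that the density of $\mathfrak p$ is decreasing, so $\int(1-\cos xt)\,d\mathfrak p\ge c\rho$. Thus $|\Theta|^2\le1-c\rho+C\rho^2$. For $t$ bounded away from zero, use $|\Theta|<1$ and the Riemann–Lebesgue lemma.

Duhamel's formula and $\int(\Phi(0)+B_0)\,d\mathfrak p=q(0)$ give
$$q(t)=B(t)-B_0\Theta(t)+q(0)+\int(e^{-ixt}-1)(\Phi(0)+B_0)\,d\mathfrak p-i\int_0^tm_c(t-\tau)R(\tau)\,d\tau.$$
By (5.15) and (5.17),
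$$|q(t)-B(t)+B_0\Theta(t)|\le\mathsf q+C\sqrt{B_0\mathsf q\,\rho(t)}+C\rho(t)\sup_{[0,t]}|R|.\tag{5.18}$$
Also
$$|B(t)-B_0e^{it}|\le t\sup_{[0,t]}|R|.\tag{5.19}$$

*Step (iii): short times.* Let $K_1$ be a large absolute constant, and define $t_a$ by $B_0\rho(t_a)=K_1\mathsf q$. By (5.15), $t_a\le e^{-2\delta n}$ for some $\delta>0$ independent of $n$. By (5.15) and (5.17)–(5.19), $|q|\le M'A_n$ on $[0,t_a]$, with $M'$ independent of $n$.

Fix $t\le t_a$. The maximum of $|q|$ over the whole past of $t$ is attained in $[0,t]$. Apply Proposition 3.1 with $2M'$ in place of $M$, with a small $\varepsilon\le\delta$, and with $A$ slightly larger than this maximum. The time condition holds because $a_n(A)\le n$. We obtain
$$|q(t)|\ge\mathsf q/2\qquad(0\le t\le t_a).\tag{5.20}$$

*Step (iv): all later times.* Suppose that $|q|\ge\frac14c_0B_0\rho$ on $(t_a,t]$, a condition that is empty when $t=t_a$. If $K_1\ge2/c_0$, then (5.20) and (5.16) give $|R|\le\eta B_0$ on $[0,t]$. We claim that
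$$|B(t)|\ge B_0-2\eta B_0\rho(t).\tag{5.21}$$
For $t\le1$ this follows from (5.19), since $t\le\rho(t)$.

For $t>1$ we show that the emitted energy does not come back. On $[1,t]$ we have $|q|\ge cnA_n$, so (2.1) gives $|R|\le CA_n$ there. Let $t_0<0$ be the original initial time. Up to unimodular factors,
$$\Phi(t)=e^{-ixt}(X_0+X_1+X_2),$$
where
$$X_0=e^{ixt_0}\Phi(t_0),\qquad X_1=-ix\int_{t_0}^1e^{ix\tau}R\,d\tau,\qquad X_2=-ix\int_1^te^{ix\tau}R\,d\tau.$$
We have $|B(t_0)|=e^n|\langle G_{e^n},\psi_0^n\rangle|\le Cn$. Hence (5.13) gives $\|X_0\|_{\mathfrak p}\le Cn=o(B_0)$.

Insert a factor $e^{-\epsilon x}$ in the scalar product of $X_1$ and $X_2$, use (3.2), and let $\epsilon\to0$. This gives
$$|\langle X_1,X_2\rangle_{\mathfrak p}|\le CnA_n^2\int_{t_0}^1\!\!\int_1^t\frac{d\tau'\,d\tau}{(\tau'-\tau)^2(1+\log^2(\tau'-\tau))}\le CnA_n^2=o(B_0^2).$$
Therefore $\|\Phi(t)\|_{\mathfrak p}\ge\|\Phi(1)\|_{\mathfrak p}-o(B_0)$, uniformly in $t$.

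By (5.18) and (5.19), $|q(1)|\le CB_0$. So (2.1) gives
$$\widetilde U(|q(1)|)\le CnA_n^2\log(2+B_0/A_n)=o(B_0^2).$$
Using (5.13) at times $1$ and $t$, we conclude that
$$|B(t)|\ge|B(1)|-o(B_0)\ge(1-2\eta)B_0.$$
This proves (5.21).

Now combine (5.17), (5.18), (5.21) and $\mathsf q\le B_0\rho(t)/K_1$:
$$|q(t)|\ge B_0\rho(t)\big(c_0-C\eta-CK_1^{-1/2}\big)\ge\tfrac12c_0B_0\rho(t),$$
provided that $K_1$ and $M$ are large. This improves the assumed bound, so by continuity it holds for all $t\ge t_a$. For $t\ge1$, (5.15) gives $|q(t)|\ge cnA_n$. This is (2.4), with $t_n=\tau_n(MA_n)+e^{-n}$. ∎
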